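\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\sL}{\mathsf L}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Fn}{{\mathsf F_n}_{\ast}}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
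\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Frobenius summands and self-dual collections]{Frobenius summands and self-dual exceptional collections on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a semisimple group $\bG$ of any rank, we construct a semiorthogonal decomposition of $\Db(\bG/\bB)$ whose components are indexed by the dimensions of Schubert varieties and whose right dual is its own twist by $\omega^{-1/2}$. It refines to a full exceptional collection over $\Z$ with the same self-duality. Samokhin obtained such decompositions in rank two, after inverting the bad primes. In characteristic $p$ we show that, once $p^n$ is at least the Coxeter number, the bundle $\Fn\Oo_{\bG/\bB}$ has a sequence of indecomposable summands which successive mutations turn into a self-dual full exceptional collection defined over $\Z$. The bound is sharp for simple $\bG$, except possibly for $p^n=11$ in type $\mathbf F_4$ and $p^n=29$ in type $\mathbf E_8$.
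\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\bG$ be a semisimple simply connected group over $k$, with Weyl group $W$ and Coxeter number $h$. Let $X=\bG/\bB$ be its flag variety, of dimension $d$, and let $\mathsf F_n$ be the $n$-th Frobenius morphism of $X$. This paper concerns the direct summands of $\Fn\Oo_X$ and the semiorthogonal decompositions of $\Db(X)$ related to them.

For groups of rank two, after inverting the bad primes, Samokhin \cite{Sam} constructed a decomposition $\Db(X)=\langle\A_{-d},\dots,\A_0\rangle$ compatible with the Bruhat order. It is \emph{self-dual}: its right dual decomposition is
\[
\langle \A_{-d}\otimes\Ll_\rho,\dots,\A_0\otimes\Ll_\rho\rangle,\qquad \Ll_\rho=\omega_X^{-1/2}.
\]
In types $\mathbf A_2$ and $\mathbf B_2$ he deduced that for $p>h$ the indecomposable summands of $\Fn\Oo_X$ form a full exceptional collection. The case $n=1$ goes back to \cite{HKR} and \cite{KY}.

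In arbitrary rank, Samokhin and van der Kallen \cite{SvdK} have since constructed full exceptional collections over $\Z$, one for each total order refining the Bruhat order; see \cite{AS} for twisted forms. Dual collections are discussed in \cite[Section 15]{SvdK}, but to our knowledge self-duality has been established only in rank at most two. On the Frobenius side, the localization theorem of \cite{BMR} implies that $\Fn\Oo_X$ generates $\Db(X)$ when $p>h$. Varieties for which this happens for some $n$ are studied in \cite{BILMP}. One should not expect the summands themselves to form a strong exceptional collection in general: this fails on the adjoint variety of $\bG_2$ \cite{Kan} and on most Grassmannians of planes \cite{RSV}.

We extend the self-dual decompositions, and their link with the Frobenius morphism, to all semisimple groups. Call any translate of a $\bB$-orbit closure a Schubert variety. For $0\le i\le d$, let $\A_{-i}$ consist of the objects $M\in\Db(X)$ such that, for Schubert varieties $Z$,
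\begin{equation}\label{eq:A}
\RG(Z,M)=0\ \text{ if }\dim Z>d-i,\qquad \RG(Z,M\otimes\Ll_{-\rho})=0\ \text{ if }\dim Z>i.
\end{equation}
Theorem \ref{th:bruhat} and Corollary \ref{cor:length} show that these categories form a self-dual semiorthogonal decomposition. It is refined by a self-dual full exceptional collection over $\Z$, ordered compatibly with the Bruhat order. In rank two it is the decomposition of \cite{Sam}.

Theorem \ref{th:frob} concerns Frobenius pushforwards. Let $\lambda$ be a weight such that no $\langle\lambda+\rho,\alpha^\vee\rangle$ is divisible by $p^n$; for $\lambda=0$ this means $p^n\ge h$. Then $\Fn\Ll_\lambda$ has indecomposable summands $\M_1,\dots,\M_{|W|}$ such that every subcategory $\langle\M_1,\dots,\M_j\rangle$ is admissible, and the left mutations
\[
\bL_{\langle\M_1,\dots,\M_{j-1}\rangle}\M_j
\]
form a self-dual full exceptional collection defined over $\Z$. There is no condition on $p$ itself. For $\lambda=0$, one collection over $\Z$ serves for all $p$ and $n$ with $p^n$ above an explicit bound. As a consequence, for simple $\bG$ the bundle $\Fn\Oo_X$ generates $\Db(X)$ if and only if $p^n\ge h$, with the possible exceptions $(\bG,p^n)=(\mathbf F_4,11)$ and $(\mathbf E_8,29)$ (Corollary \ref{cor:sharp}).

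The idea behind Theorem \ref{th:frob} is to push an arbitrary equivariant resolution of the diagonal forward by a high power of Frobenius, and to keep the part on which the Frobenius kernel acts through the Steinberg module. The weights of the resulting resolution satisfy a sharp inequality, and this inequality forces exceptional objects to exist. The model is the use of Frobenius summands on toric varieties \cite{Bon,HHL}. Subcategories cut out by polytopes of weights are familiar from \cite{SVdB}.

Some features of rank two are lost. Our exceptional objects are complexes, and we do not claim that they are sheaves. In fact, for simple groups of rank at least four, the $\A_{-i}$ cannot all be blocks of mutually orthogonal exceptional sheaves (Proposition \ref{prop:blocks}). We do not list all summands of $\Fn\Oo_X$, and we do not claim that the collections of Theorems \ref{th:frob} and \ref{th:bruhat} agree.

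Sections \ref{sec:weights} and \ref{sec:sod} contain the preliminaries on line bundles and on self-dual decompositions. The resolution of the diagonal and the Frobenius summands are treated in Section \ref{sec:diag}, and the Bruhat order in Section \ref{sec:bruhat}. These two sections are independent of each other. Section \ref{sec:examples} deals with small $p^n$, with rank two, and with the failure of the block structure.

\subsection*{Notation}
We follow \cite{Jan}. Thus $\bB$ corresponds to the negative roots, and $\Ll_\lambda$ has sections when $\lambda$ is dominant. The weight lattice is $\Lambda$. The simple roots, simple reflections and fundamental weights are $\alpha_i$, $s_i$ and $\omega_i$. For a set $J$ of indices, $w_J$ is the longest element of the parabolic subgroup $W_J$, and $w_0$ is that of $W$. We put $N=|W|$ and $h=1+\max_\alpha\langle\rho,\alpha^\vee\rangle$. The induced and simple modules of highest weight $\lambda$ are $\nabla_\lambda$ and $\sL_\lambda$. The flag scheme over $\Z$ is $\mathbb X$, and we use its reduction modulo $p$ to make $\mathsf F_n$ linear over $k$.

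All functors are derived, and angle brackets denote the thick subcategory generated. We write $M(\lambda)=M\otimes\Ll_\lambda$ and $M^\vee=\mathcal RHom(M,\Oo_X)$, and likewise for subcategories.

\section{Line bundles on $\bG/\bB$}\label{sec:weights}

\subsection{Weights and cohomology}

A \emph{homogeneous complex} on $X$ is the complex of vector bundles associated with a bounded complex of finite-dimensional $\bB$-modules. Its \emph{weights} are the weights of the cohomology of the latter.

\begin{lemma}\label{lem:filt}
A homogeneous complex has a finite filtration whose non-acyclic graded pieces are quasi-isomorphic to $H_\eta\otimes\Ll_\eta$, one for each weight $\eta$. Here $H_\eta$ is the graded $\eta$-weight space of the cohomology.
\end{lemma}

\begin{proof}
Refine the dominance order to a total order. The sum of the weight spaces of weight at most $\eta$ is a subcomplex of $\bB$-modules.
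\end{proof}

Let $\hgt$ be the linear form on $\Lambda_{\mathbb R}$ with $\hgt(\alpha_i)=1$, and put
\[
\|y\|=\max_{w\in W}\hgt(wy).
\]
The maximum is attained exactly when $wy$ is dominant. Since $\hgt(-w_0y)=\hgt(y)$, this is a $W$-invariant norm. A weight $\nu$ of $\nabla_\mu$ or $\sL_\mu$ either lies in $W\mu$ and has multiplicity one, or satisfies $\|\nu\|\le\|\mu\|-1$.

We recall the strong linkage principle \cite[II.6.13]{Jan}. If $\sL_\mu$ is a composition factor of $\mathrm H^\bullet(X,\Ll_{\eta-\rho})$, then $\mu+\rho$ is at most the dominant conjugate of $\eta$, and it is congruent to an element of $W\eta$ modulo $p$ times the root lattice.

\begin{lemma}\label{lem:coh}
Every weight $\nu$ of $\mathrm H^\bullet(X,\Ll_{\eta-\rho})$ satisfies $\|\nu\|\le\|\eta\|-\|\rho\|$. In particular, $\Ll_{\eta-\rho}$ is acyclic if $\|\eta\|<\|\rho\|$. Moreover, $\RG(X,\Ll_{w\rho-\rho})=k[-\ell(w)]$.
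\end{lemma}

\begin{proof}
The inequality follows from strong linkage. For $\eta=w\rho$ it leaves only the trivial composition factor. This occurs once, in degree $\ell(w)$, by \cite[II.6.15--6.16]{Jan}.
\end{proof}

\subsection{Steinberg weights}

Call $x\in\Lambda_{\mathbb R}$ \emph{regular} if $\langle x,\alpha^\vee\rangle\notin\Z$ for all roots $\alpha$. For such $x$ and $w\in W$ there is a unique $\eta_w\in\Lambda$ with
\[
0<\langle w^{-1}(\eta_w-x),\alpha_i^\vee\rangle<1\quad\text{for all }i.
\]
Put $t_w=\|\eta_w-x\|=\hgt(w^{-1}(\eta_w-x))$. On each alcove the $\eta_w$ are constant, and the $t_w$ are affine functions with distinct linear parts. Hence the regular points at which the $t_w$ are pairwise distinct are dense. We call these points \emph{generic}.

For small dominant or antidominant $x$, the $\eta_w$ are Steinberg's weights \cite{St}, up to sign and indexing. Part (2) below adapts to general $x$ the generation arguments of \cite[Theorem 2]{Ana} and \cite{SvdK}.

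\begin{lemma}\label{lem:steinberg}
Let $x$ be regular.
\begin{enumerate}
\item One has $\eta_w-\eta_{ww_0}=w\rho$ and $t_w+t_{ww_0}=\|\rho\|$.
\item If $\eta\in\Lambda$ is not one of the $\eta_w$, then $\Ll_\eta\in\langle\Ll_{\eta_w}\mid t_w<\|\eta-x\|\rangle$. In particular, the $\Ll_{\eta_w}$ generate $\Db(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eta_w-x=wb$, then $\eta_w-w\rho-x=ww_0(\rho+w_0b)$. The coordinates of $\rho+w_0b$ lie in $(0,1)$, and its height is $\|\rho\|-t_w$.

(2) Write $\eta-x=wb$ with $b$ strictly dominant. Since $\eta\ne\eta_w$, some $b-\omega_i$ is strictly dominant. Put $\zeta=\eta-w\omega_i$, so that $\|\zeta-x\|<\|\eta-x\|$. For a weight $\nu$ of $\nabla_{\omega_i}$ we have
\[
\|\zeta+\nu-x\|\le\|b-\omega_i\|+\|\nu\|\le\|\eta-x\|.
\]
In case of equality, the maximum defining the left side is attained at $w^{-1}$, and then $\nu=w\omega_i$. Thus $\nabla_{\omega_i}\otimes\Ll_\zeta$, which is a sum of copies of $\Ll_\zeta$, is filtered by one copy of $\Ll_\eta$ and by line bundles whose weights are closer to $x$. We conclude by induction on $\|\eta-x\|$. The last assertion holds because line bundles generate $\Db(X)$.
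\end{proof}

\section{Self-dual decompositions and exceptional collections}\label{sec:sod}

\subsection{Self-dual flags}

\begin{definition}
A flag of thick subcategories $0=\D_0\subset\dots\subset\D_m=\Db(X)$ is \emph{self-dual} if $\Db(X)=\langle\D_j,\D_{m-j}(\rho)\rangle$ is a semiorthogonal decomposition for every $j$.
\end{definition}

It suffices to check that $\RHom(\D_{m-j}(\rho),\D_j)=0$ and that the two subcategories generate $\Db(X)$ as a thick subcategory. Indeed, decomposition triangles are functorial, so they pass to direct summands. The terms of a self-dual flag are admissible, with
\begin{equation}\label{eq:perp}
{}^\perp\D_j=\D_{m-j}(\rho),\qquad \D_j^\perp=\D_{m-j}(-\rho).
\end{equation}
The flag $(\D_j^\vee)$ is again self-dual, and so is any twist by a line bundle. Put $\B_j=\D_j\cap\D_{j-1}^\perp$ and $\C_j=\D_j\cap{}^\perp\D_{j-1}$. Both are equivalent to $\D_j/\D_{j-1}$. The decomposition $\langle\C_1,\dots,\C_m\rangle$ is the right dual of $\langle\B_m,\dots,\B_1\rangle$, and \eqref{eq:perp} gives
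\begin{equation}\label{eq:selfdual}
\C_j=\B_{m+1-j}(\rho).
\end{equation}
This is the self-duality described in the introduction.

\subsection{Collections over $\Z$}

Let $R$ be $\Z$ or a field. A sequence $(E_N,\dots,E_1)$ of perfect complexes on $\mathbb X_R$ is a \emph{full exceptional collection} if it generates $\Db(\mathbb X_R)$, if $\RHom(E_j,E_j)=R$, and if $\RHom(E_i,E_j)=0$ for $i<j$. We call it \emph{self-dual} if $\RHom(E_{N+1-i}(\rho),E_j)$ vanishes for $i\ne j$ and is a shift of $R$ for $i=j$. Equivalently, up to shifts and reversal of order, the functor $\mathcal RHom(-,\omega^{1/2})$ takes the collection to its dual basis for the pairing $\RG(-\otimes-)$.

Write $\bL_EM=\Cone(\RHom(E,M)\otimes E\to M)$.

\begin{lemma}\label{lem:overZ}
Let $M_1,\dots,M_N$ be perfect complexes on $\mathbb X$. Assume that over every algebraically closed field of positive characteristic the subcategories $\D_j=\langle M_1,\dots,M_j\rangle$ form a self-dual flag, and $M_j$ is exceptional in $\D_j/\D_{j-1}$. Then the objects defined inductively by $E_j=\bL_{E_{j-1}}\cdots\bL_{E_1}M_j$ form a self-dual full exceptional collection over $\Z$, and hence over every field.
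\end{lemma}

\begin{proof}
The construction commutes with base change. Over $k$, induction shows that $E_j$ is the projection of $M_j$ to $\B_j$, so it is an exceptional generator of $\B_j$. By \eqref{eq:selfdual}, $E_{N+1-i}(\rho)$ is an exceptional generator of $\C_i$. Now $\RHom(\C_i,\B_j)$ vanishes for $i\neq j$, and for $i=j$ it is computed in $\D_j/\D_{j-1}\simeq\Db(k)$. This proves the lemma over $k$.

Over $\Z$ all the $\RHom$'s are perfect complexes of abelian groups. Such a complex is zero (resp.\ a shift of $\Z$) if all its reductions modulo primes are zero (resp.\ one-dimensional). Finally, for any perfect $M$ the complex $\bL_{E_N}\cdots\bL_{E_1}M$ vanishes on every closed fibre of $\mathbb X$, so it is zero.
\end{proof}

\subsection{A cancellation lemma}

\begin{lemma}\label{lem:cancel}
Let $\phi\colon\mathcal T\to\Db(k)$ be an exact functor of $k$-linear triangulated categories. Let $P\in\mathcal T$ satisfy $\phi(P)=k$, and assume that every endomorphism $f$ of $P$ with $\phi(f)\ne0$ is invertible. Let $0=K_{-1}\to K_0\to\dots\to K_m$ be morphisms such that $\Cone(K_{r-1}\to K_r)$ is a finite sum of copies of $P[r]$ for each $r$. Suppose that the top cohomology of $\phi(K_m)$ is in degree $-l$. Then some morphism $P[l]\to K_m$ is nonzero on $\mathrm H^{-l}\phi$.
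\end{lemma}

\begin{proof}
Necessarily $0\le l\le m$. The map $\mathrm H^i\phi(K_r)\to\mathrm H^i\phi(K_m)$ is bijective for $i>-r$ and surjective for $i=-r$. So it suffices to show that $K_r$ is a sum of copies of $P[r]$ for $r\le l$. This holds for $r=0$. If it holds for some $r<l$, then $K_{r+1}$ is the cone of a morphism $f\colon P^{\oplus a}[r]\to P^{\oplus b}[r]$. The cokernel of $\phi(f)$ is $\mathrm H^{-r}\phi(K_{r+1})=0$. The ring $\operatorname{End}(P)$ is local with residue map $\phi$, so row and column operations turn $f$ into a coordinate projection. Hence $K_{r+1}\simeq P^{\oplus(a-b)}[r+1]$.
\end{proof}

\section{Resolutions of the diagonal and the summands of $\Fn\Ll_\lambda$}\label{sec:diag}

\subsection{The Steinberg component}

Let $q=p^n$, let $\bG_n$ be the $n$-th Frobenius kernel, and let $\St=\sL_{(q-1)\rho}$. As a $\bG_n$-module, $\St$ is simple, projective and injective \cite[II.10.2]{Jan}. If $M$ is a $\bG$-equivariant coherent sheaf on $X$ or $X\times X$, then $\bG_n$ acts $\Oo$-linearly on $\Fn M$. We put
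\[
\Phi(M)=\Hom_{\bG_n}(\St,\Fn M).
\]
This sheaf is equivariant for $\bG/\bG_n\simeq\bG$. The functor $\Phi$ is exact and commutes with pushforward along the diagonal $\Delta\colon X\to X\times X$. Since $\St$ forms a block of $\bG_n$ by itself, $\St\otimes\Phi(M)$ is a direct summand of the $\Oo$-module $\Fn M$. The corresponding functor on representations, and its relation to Frobenius contraction, are studied in \cite{And,GK}.

\begin{lemma}\label{lem:phi}
Let $\mu,\mu'\in\Lambda$.
\begin{enumerate}
\item $\Phi(\Ll_{\mu-\rho})$ equals $\Ll_{\mu/q-\rho}$ if $\mu\in q\Lambda$, and is zero otherwise.
\item $\Fn\Ll_{\mu-\rho}$ has an equivariant filtration with factors $\sL_\xi\otimes\Ll_{\eta-\rho}$, where $\xi$ is $q$-restricted and $\|q\eta-\mu\|\le(q-1)\|\rho\|-\|\xi\|$.
\item $\Phi(\Ll_{\mu-\rho}\boxtimes\Ll_{\mu'-\rho})$ has an equivariant filtration with factors $\Ll_{\eta-\rho}\boxtimes\Ll_{\eta'-\rho}$, where $\|q\eta-\mu\|+\|q\eta'-\mu'\|\le(q-1)\|\rho\|$.
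\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\mathsf F_n$ with $\bG/\bB\to\bG/\bG_n\bB$. Then $\Fn\Ll_{\mu-\rho}$ is associated with the module $\operatorname{Ind}_{\bB}^{\bG_n\bB}(\mu-\rho)$.

(1) By Frobenius reciprocity, the fibre of $\Phi(\Ll_{\mu-\rho})$ is $\Hom_{\bB_n}(\St,\mu-\rho)$. The $\bB_n$-head of $\St$ is the line of weight $(q-1)\rho$. So the fibre is a line of weight $\mu-q\rho$ if $\mu\in q\Lambda$, and is zero otherwise. Untwisting divides the weight by $q$.

(2) The simple $\bG_n\bB$-modules are the $\sL_\xi\otimes q\nu$ with $\xi$ restricted \cite[II.9.6]{Jan}. A composition series therefore gives a filtration of the stated form. Given a factor $\sL_\xi\otimes\Ll_{\eta-\rho}$, put $V=\sL_{(q-1)\rho-\xi}$. Then $\St$ is a composition factor of $V\otimes\sL_\xi$, so $\eta-\rho$ is a weight of $\Phi(V\otimes\Ll_{\mu-\rho})$. By (1), $q\eta-\mu$ is a weight of $V$, which gives the inequality.

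(3) The filtrations of (2) give a filtration with factors $H\otimes\Ll_{\zeta-\rho}\boxtimes\Ll_{\eta'-\rho}$. Here $H$ is the $\bG$-module whose $n$-th Frobenius twist is $H^{[n]}=\Hom_{\bG_n}(\St,\sL_\xi\otimes\sL_{\xi'})$. Since $\St\otimes H^{[n]}$ embeds in $\sL_\xi\otimes\sL_{\xi'}$, every dominant weight $\kappa$ of $H$ satisfies $(q-1)\rho+q\kappa\le\xi+\xi'$. Thus every weight $\kappa$ of $H$ satisfies
\[
q\|\kappa\|\le\|\xi\|+\|\xi'\|-(q-1)\|\rho\|.
\]
Filter $H\otimes\Ll_{\zeta-\rho}$ by the line bundles $\Ll_{\eta-\rho}$ with $\eta=\zeta+\kappa$, and add this inequality to the two given by (2).
\end{proof}

\subsection{The diagonal}

\begin{proposition}\label{prop:diag}
For every $x\in\Lambda_{\mathbb R}$ and $m\ge0$ there is an exact sequence of equivariant sheaves $\Theta_m\to\dots\to\Theta_0\to\Delta_\ast\Ll_\rho\to0$ on $X\times X$ with the following properties.
\begin{enumerate}
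\item Each $\Theta_r$ has an equivariant filtration with factors $\Ll_\eta\boxtimes\Ll_{\eta'}$ such that
\begin{equation}\label{eq:ball}
\|\eta-x\|+\|\eta'+x\|\le\|\rho\|.
\end{equation}
\item As a coherent sheaf, each $\Theta_r$ is a direct sum of external products of vector bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Ll_\rho$ is ample, there is an equivariant exact sequence $R_m\to\dots\to R_0\to\Delta_\ast\Ll_{-\rho}\to0$ with $R_r=V_r\otimes\Ll_{-a_r\rho}\boxtimes\Ll_{-a_r\rho}$, for some $\bG$-modules $V_r$ and integers $a_r$. Fix it. Its terms are filtered by finitely many line bundles $\Ll_{\nu-\rho}\boxtimes\Ll_{\nu'-\rho}$.

For each $q$ choose a weight $\mu$ nearest to $qx$, and put
\[
\Theta_r=\Phi\bigl(R_r\otimes(\Ll_\mu\boxtimes\Ll_{-\mu})\bigr)\otimes(\Ll_\rho\boxtimes\Ll_\rho).
\]
The bundle $\Ll_\mu\boxtimes\Ll_{-\mu}$ is trivial on the diagonal, and $\Phi(\Ll_{-\rho})=\Ll_{-\rho}$. So we obtain an exact sequence ending in $\Delta_\ast\Ll_\rho$. By Lemma \ref{lem:phi}(3), $\Theta_r$ is filtered by bundles $\Ll_\eta\boxtimes\Ll_{\eta'}$ for which the left side of \eqref{eq:ball} is at most $\|\rho\|+c/q$, with $c$ independent of $q$. On $\Lambda\times\Lambda$ that left side takes finitely many values below any bound. Hence (1) holds for large $q$.

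Up to a twist, $\Theta_r$ is a direct summand of a sum of bundles $\Fn\Ll\boxtimes\Fn\Ll'$. An external product of indecomposable bundles is indecomposable, because a tensor product of finite-dimensional local $k$-algebras is local. So (2) follows from the Krull--Schmidt theorem.
\end{proof}

\begin{theorem}\label{th:window}
Let $x$ be generic. Number the weights $\eta_w$ as $\eta_1,\dots,\eta_N$, so that $t_j=\|\eta_j-x\|$ increases. Then the subcategories $\D_j=\langle\Ll_{\eta_1},\dots,\Ll_{\eta_j}\rangle$ form a self-dual flag, and $\Ll_{\eta_j}$ is exceptional in $\D_j/\D_{j-1}$. Consequently, successive left mutations of the $\Ll_{\eta_j}$ give a self-dual full exceptional collection $(E^x_N,\dots,E^x_1)$ over $\Z$.
\end{theorem}

\begin{proof}
The last assertion follows from the others by Lemma \ref{lem:overZ}. Put $\D'_j=\D_j^\vee$. For $M,M'$ on $X$ and $K$ on $X\times X$, write
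\[
(M,M')=\RG(X,M\otimes M'(-\rho)),\qquad \Psi_K(M)=p_{1\ast}\bigl(K\otimes p_2^\ast M(-\rho)\bigr).
\]
The kernel $\delta=\Delta_\ast\Ll_\rho$ gives the identity functor. Let $\Zz\subset\Db(X\times X)$ be generated by the $\D_i\boxtimes\D'_{i'}$ with $i+i'\le N+1$.

By Lemma \ref{lem:steinberg}(1), $t_i+t_{N+1-i}=\|\rho\|$. Together with Lemma \ref{lem:steinberg}(2), this shows that every $\Ll_\eta\boxtimes\Ll_{\eta'}$ satisfying \eqref{eq:ball} lies in $\Zz$. So do the complexes $K_r=[\Theta_r\to\dots\to\Theta_0]$ given by Proposition \ref{prop:diag}. The cone of $K_m\to\delta$ is a sheaf shifted by $[m+1]$. For $m\ge 2d$ it follows that $\delta$ is a direct summand of $K_m$, so $\delta\in\Zz$.

\smallskip
\emph{Step 1. The flag is self-dual.}
If $i+i'\le N$, then $\|\eta_i-\eta_{i'}\|\le t_i+t_{i'}<\|\rho\|$. By Lemma \ref{lem:coh}, $\RHom(\D_{N-j}(\rho),\D_j)=0$.

Let $M$ be a quasi-coherent complex which is right orthogonal to both $\D_j$ and $\D_{N-j}(\rho)$. Take $K=\Ll_{\eta_i}\boxtimes\Ll_{-\eta_{i'}}$ with $i+i'\le N+1$. If $i'\le N-j$, then $\Psi_K(M)=0$. Otherwise $i\le j$, and $\Psi_K(M)$ is a sum of shifts of $\Ll_{\eta_i}\in\D_j$. Hence $\RHom(\Psi_K(M),M)=0$ for all $K\in\Zz$. Taking $K=\delta$ gives $M=0$. By \cite[Theorem 2.1.2]{BVdB}, the two subcategories generate $\Db(X)$.

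In particular, $\D_i$ and $\D'_{N-i}$ are the annihilators of each other for the pairing $(\,,\,)$.

\smallskip
\emph{Step 2. Projection to one component.}
Fix $j$, and put $j'=N+1-j$, $A=\Ll_{\eta_j}$ and $A'=\Ll_{-\eta_{j'}}$. By Lemmas \ref{lem:steinberg}(1) and \ref{lem:coh}, $(A,A')=k[-l]$ for some $l$.

Let $\C_i=\D_i\cap{}^\perp\D_{i-1}$ and $\C'_i=\D'_i\cap{}^\perp\D'_{i-1}$. Let $\pi$ and $\pi'$ be the projections to the components $\C_j$ and $\C'_{j'}$. Put $E=\pi A$, $E'=\pi'A'$ and $P=E\boxtimes E'$. We must show that $E$ is exceptional.

By \cite[Theorems 5.8 and 7.1]{Kuz}, the categories $\C_i\boxtimes\C'_{i'}$ form a semiorthogonal decomposition of $\Db(X\times X)$, and its projections are kernel functors. In particular they have finite cohomological amplitude. Let $\Pi$ be the projection to $\C_j\boxtimes\C'_{j'}=\langle P\rangle$, so that $\Pi(M\boxtimes M')=\pi M\boxtimes\pi'M'$. Define
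\[
\phi(K)=(\Psi_K(A),A')[2l].
\]
Then $\phi(P)=(E,A')\otimes(A,E')[2l]=k$.

An object $K\in\Zz$ has nonzero components only for $i+i'\le N+1$. Those other than $\Pi K$ have $i<j$ or $i'<j'$, so their kernel functors send $\D_j$ into $\D_{j-1}$. The filtration of $K$ by its components therefore gives isomorphisms
\begin{equation}\label{eq:reduce}
\phi(K)\simeq\phi(\Pi K),\qquad \pi\circ\Psi_K\simeq\pi\circ\Psi_{\Pi K}\ \text{ as functors on }\D_j .
\end{equation}

We claim that $\phi$ kills no nonzero $K\in\langle P\rangle$. Such a $K$ lies in $\D_j\boxtimes\D'_{j'}$, so $(\Psi_K(M),M')=0$ whenever $M\in\D_{j-1}$ or $M'\in\D'_{j'-1}$. If $\phi(K)=0$, this vanishing extends to all $M\in\D_j$ and $M'\in\D'_{j'}$. By \eqref{eq:perp} we may take $M=(E')^\vee(\rho)$ and $M'=E^\vee(\rho)$. This gives $\RHom(P,K)=0$, so $K=0$.

It follows that a morphism in $\langle P\rangle$ is invertible if its image under $\phi$ is. In particular $\operatorname{End}(P)$ is local, and $E$ and $E'$ are indecomposable.

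\smallskip
\emph{Step 3. For $\Theta=\Theta_r$, the object $\Pi\Theta$ is a sum of copies of $P$.}
We have $\|\rho\|=t_j+t_{j'}$. By \eqref{eq:ball} and Lemma \ref{lem:steinberg}(2), $\Pi$ kills every factor of the filtration of $\Theta$ other than $A\boxtimes A'$. So $\phi(\Pi\Theta)$ lies in degree zero, and it suffices to show that $\Pi\Theta$ is a sum of shifts of $P$.

Write $\Theta$ as a sum of bundles $M\boxtimes M'$, and consider a summand with $\pi M\ne0$ and $\pi'M'\ne0$. Since it lies in $\Zz$, we have $M\in\D_j$ and $M'\in\D'_{j'}$. As $M'\notin\D'_{j'-1}$, we get $(A,M')\ne0$. Hence a shift of $M$ is a direct summand of $\Psi_\Theta(A)$.

Now $\Psi_\Theta(A)$ is a homogeneous complex. Its weights have the form $\eta+\nu$, where $(\eta,\eta')$ satisfies \eqref{eq:ball} and $\nu$ is a weight of $\mathrm H^\bullet(X,\Ll_{\eta'+\eta_j-\rho})$. By Lemma \ref{lem:coh},
\[
\|\eta+\nu-x\|\le\|\eta-x\|+\|\eta'+x\|+\|\eta_j-x\|-\|\rho\|\le t_j .
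\]
The functor $\pi$ kills every $\Ll_\zeta$ with $\|\zeta-x\|\le t_j$ and $\zeta\ne\eta_j$. By Lemma \ref{lem:filt}, $\pi\Psi_\Theta(A)$ is a sum of shifts of $E$. By the Krull--Schmidt theorem, so is $\pi M$. Exchanging the two factors and replacing $x$ by $-x$, we find that $\pi'M'$ is a sum of shifts of $E'$.

\smallskip
\emph{Step 4. $E$ is exceptional.}
By \eqref{eq:reduce}, $\phi(\Pi\delta)=(A,A')[2l]=k[l]$. The functor $\phi\Pi$ has finite amplitude and does not depend on the resolution. So for large $m$, the map $\phi(\Pi K_m)\to\phi(\Pi\delta)$ is an isomorphism on cohomology in degrees $\ge-l$.

By Step 3, Lemma \ref{lem:cancel} applies to the objects $\Pi K_r$. It gives a morphism $P[l]\to\Pi\delta$ which becomes invertible under $\phi$, and which is therefore invertible. By \eqref{eq:reduce}, the identity functor of $\C_j$ is isomorphic to
\[
M\longmapsto E\otimes(M,E')[l].
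\]
Thus $M\mapsto(M,E')$ is faithful on $\C_j$. Since $(E,E')$ is one-dimensional, $\RHom(E,E)=k$.
\end{proof}

\subsection{Frobenius summands}

\begin{theorem}\label{th:frob}
Let $q=p^n$, and let $\lambda$ be a weight with $\langle\lambda+\rho,\alpha^\vee\rangle\notin q\Z$ for all roots $\alpha$. Then $\Fn\Ll_\lambda$ has indecomposable direct summands $\M_1,\dots,\M_N$ with the following properties.
\begin{enumerate}
\item The subcategories $\langle\M_1,\dots,\M_j\rangle$ form a self-dual flag. In particular, they are admissible and $\Fn\Ll_\lambda$ generates $\Db(X)$.
\item The left mutations $\bL_{\langle\M_1,\dots,\M_{j-1}\rangle}\M_j$, for $j=N,\dots,1$, are the base change of a self-dual full exceptional collection over $\Z$.
\end{enumerate}
For $\lambda=0$ the hypothesis means $q\ge h$. In that case the collection over $\Z$ can be taken to be the same for all $p$ and $n$ with $p^n>\hgt(2\rho)$.
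\end{theorem}

\begin{proof}
The point $x_0=(\lambda+\rho)/q$ is regular. For $\eta\in\Lambda$, let $V$ be the simple $\bG$-module with extremal weight $q(\eta-x_0)$. By Lemma \ref{lem:phi}(1), a weight $\zeta$ occurs in the homogeneous bundle $\Phi(V\otimes\Ll_\lambda)(\rho)$ with multiplicity $\dim V_{q(\zeta-x_0)}$. Let $\mathcal V_\eta$ be the direct summand formed by the weights congruent to $\eta$ modulo the root lattice. Then $\mathcal V_\eta(-\rho)$ is a direct summand of $\Fn(V\otimes\Ll_\lambda)\simeq(\Fn\Ll_\lambda)^{\oplus\dim V}$.

The weight $\eta$ occurs once in $\mathcal V_\eta$. Let $\zeta\neq\eta$ be another weight, and suppose that $\zeta-x_0=w(\eta-x_0)$. Then $w\ne1$, and $x_0=wx_0+(\zeta-w\eta)$ with $\zeta-w\eta$ in the root lattice. This is impossible, since the affine Weyl group acts freely on regular points. So $q(\zeta-x_0)$ is not an extremal weight of $V$, and
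\begin{equation}\label{eq:gap}
\|\zeta-x_0\|\le\|\eta-x_0\|-1/q .
\end{equation}

Choose a generic $x$ with $\|x-x_0\|<1/(2q)$, so that $\|\zeta-x\|<\|\eta-x\|$. In the notation of Theorem \ref{th:window}, $\mathcal V_{\eta_j}$ lies in $\D_j$ and is isomorphic to $\Ll_{\eta_j}$ in $\D_j/\D_{j-1}$. Since this object is exceptional, exactly one indecomposable summand of $\mathcal V_{\eta_j}$ survives in the quotient. Call it $\M_j(\rho)$. Then $\M_j$ is a summand of $\Fn\Ll_\lambda$, and $\langle\M_1,\dots,\M_j\rangle=\D_j(-\rho)$. The mutation in (2) is $E_j^x(-\rho)$. This proves (1) and (2).

Now let $\lambda=0$. On positive roots $\langle\rho,\alpha^\vee\rangle$ takes exactly the values $1,\dots,h-1$, so the hypothesis means $q\ge h$. Put $q_0=\hgt(2\rho)+1\ge h$. For $0<s\le1/q_0$, the point $\eta-s\rho$ stays in one open Weyl chamber, and so does $\zeta-s\rho$. For $\zeta$ congruent to $\eta$ we therefore have
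\[
\|\eta-s\rho\|-\|\zeta-s\rho\|=a+bs,\qquad a,b\in\Z,\quad |b|<q_0 .
\]
The sign of this expression does not depend on $s$. So if $q\ge q_0$, then \eqref{eq:gap} remains true with $q_0$ and $\rho/q_0$ in place of $q$ and $x_0$. One generic $x$ with $\|x-\rho/q_0\|<1/(2q_0)$ thus works for all $q\ge q_0$.
\end{proof}

\section{Decompositions compatible with the Bruhat order}\label{sec:bruhat}

\subsection{Demazure functors}

For a simple reflection $s=s_\alpha$, let $\pi_s\colon X\to\bG/\mathbf P_\alpha$ be the corresponding $\mathbb P^1$-bundle, and put $D_s=\pi_s^\ast\pi_{s\ast}$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put $D_w=D_{s_{i_1}}\cdots D_{s_{i_l}}$. Let $X_w=\overline{\bB w\bB}/\bB$. Bott--Samelson resolutions are rational, so $D_w$ depends only on $w$, and the derived fibre of $D_wM$ at $g\bB$ is $\RG(gX_w,M)$. For these facts, and for Demazure modules, see \cite[Chapter 3]{BK}. The projection formula gives
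\begin{equation}\label{eq:transpose}
\RG(X,M\otimes D_wM')=\RG(X,D_{w^{-1}}M\otimes M').
\end{equation}

Put $\widetilde D_wM=(D_w(M(-\rho)))(\rho)$. The right adjoint of $\widetilde D_s$ is given by the kernel $(\Ll_{\rho-\alpha}\boxtimes\Ll_{-\rho})[1]$ on $X\times_{\bG/\mathbf P_\alpha}X$. The line bundle here is the ideal of the diagonal: both have bidegree $(-1,-1)$ on the fibres, and both restrict to $\Ll_{-\alpha}$ on the diagonal. Hence
\begin{equation}\label{eq:adjoint}
\RHom(\widetilde D_sM',M)=\RHom\bigl(M',\Cone(D_sM\to M)\bigr).
\end{equation}
This identity is the source of the self-duality. It reflects Ramanathan's formula $\omega_{X_w}=\Oo(-\partial X_w)\otimes\Ll_{-\rho}$.

Let $I(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta<0$. Then $I(ww_0)$ is the complement of $I(w)$. Recall that $I(w)\subset I(u)$ holds exactly when $\ell(u)=\ell(w)+\ell(w^{-1}u)$, and that this implies $w\le u$.

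\begin{lemma}\label{lem:orth}
If $I(v)\cap I(w)\neq\emptyset$, then $\RHom(\widetilde D_vM',D_wM)=0$ for all $M$ and $M'$.
\end{lemma}

\begin{proof}
We use induction on $\ell(v)$. Choose a simple root $\alpha\in I(v)$, and write $v=sv'$ with $s=s_\alpha$. If $\alpha\in I(w)$, then $D_v$ and $D_w$ both take values in pullbacks along $\pi_s$, and the claim follows from $\pi_{s\ast}\Ll_{-\rho}=0$.

Otherwise $D_sD_w=D_{sw}$. By \eqref{eq:adjoint}, it suffices to check that $I(v')$ meets both $I(sw)$ and $I(w)$. Take $\beta\in I(v)\cap I(w)$. Then $s\beta\in I(v')\cap I(sw)$. Write $s\beta=\beta+c\alpha$. If $c\le0$, then $w^{-1}s\beta=w^{-1}\beta+cw^{-1}\alpha<0$, so $s\beta\in I(v')\cap I(w)$. If $c>0$, then $v'^{-1}\beta=v^{-1}\beta+cv^{-1}\alpha<0$, so $\beta\in I(v')\cap I(w)$.
\end{proof}

\subsection{Two families of generators}

Take $x=\varepsilon\rho$ with $\varepsilon>0$ small. Then $\eta_w=w\theta_w$, where $\theta_w$ is the sum of the $\omega_i$ with $w\alpha_i>0$. Define
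\[
\Pp_w=D_w\Ll_{\theta_w},\qquad \Qq_w=\widetilde D_{ww_0}\Ll_{w_0\theta_w}[\ell(ww_0)].
\]
These formulas make sense over $\Z$. Up to duality and indexing, the two families correspond to the dual Joseph modules and the relative Schubert modules used in \cite{SvdK}. The idea of cutting a total order on $W$ and taking one family on each side of the cut is also from that paper. Here we use in addition that the second family is produced by the same Demazure functors, conjugated by $\Ll_\rho$.

\begin{lemma}\label{lem:leading}
In each of $\Pp_w$ and $\Qq_w$, the weight $\eta_w$ occurs once, in degree zero. Every other weight $\eta$ satisfies $\|\eta-x\|<t_w$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_w$, and let $W_\theta$ be its stabilizer. The element $w$ is the longest in $wW_\theta$. Let $\Omega$ be the set of weights in the convex hull of $W\theta$ which are congruent to $\theta$ modulo the root lattice and are not in $W\theta$. They satisfy $\|\eta\|\le\|\theta\|-1$, and hence the required inequality.

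The complex $\Pp_w$ is a vector bundle with fibre $\mathrm H^0(X_w,\Ll_\theta)$. This is a quotient of $\nabla_\theta$, and its weights outside $\Omega$ are the $v\theta$ with $v\le w$. If $v\theta\ne w\theta$, we may take $v<w$ to be the longest element of $vW_\theta$. Then $\theta-\varepsilon v^{-1}\rho$ is dominant, and
\[
\|v\theta-x\|=\hgt(\theta-\varepsilon v^{-1}\rho)<\hgt(\theta-\varepsilon w^{-1}\rho)=t_w.
\]

For $s=s_\alpha$, the weights of $\widetilde D_s\Ll_\mu$ lie on the $\alpha$-string between $\mu$ and $s\mu$. So $\widetilde D_s$ preserves homogeneous complexes with weights in $\Omega$. If $\langle\mu,\alpha^\vee\rangle<0$, the weights are $\mu+\alpha,\dots,s\mu$, each occurring once, in degree one. Now $ww_0$ is the shortest element taking $w_0\theta$ to $w\theta$. So this last case occurs for the extremal weight at each letter of a reduced word for $ww_0$. This proves the claim for $\Qq_w$.
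\end{proof}

\subsection{The decomposition}

Enumerate $W=\{u_1,\dots,u_N\}$ so that $u_i\ge u_j$ implies $i\le j$, and so that $u_{N+1-j}=u_jw_0$. For example, list the elements of length greater than $d/2$ by decreasing length, then one element from each pair $\{w,ww_0\}$ of length $d/2$, and complete by symmetry.

\begin{theorem}\label{th:bruhat}
Let $\Ss_j$ be the subcategory generated by the images of $D_{u_1},\dots,D_{u_j}$. Then the $\Ss_j$ form a self-dual flag, $\Ss_j=\langle\Pp_{u_1},\dots,\Pp_{u_j}\rangle$, and $\Pp_{u_j}$ is exceptional in $\Ss_j/\Ss_{j-1}$. Consequently, successive left mutations of the bundles $\Pp_{u_j}$, or of their duals, give a self-dual full exceptional collection over $\Z$.
\end{theorem}

\begin{proof}
If $i+j\le N$, then $u_j\not\le u_{N+1-i}=u_iw_0$, so $I(u_i)$ meets $I(u_j)$. By Lemma \ref{lem:orth}, $\RHom(\Ss_{N-j}(\rho),\Ss_j)=0$.

We have $\Pp_{u_i}\in\Ss_j$ for $i\le j$, and $\Qq_{u_i}\in\Ss_{N-j}(\rho)$ for $i>j$. These $N$ objects generate $\Db(X)$, by Lemmas \ref{lem:leading}, \ref{lem:filt} and \ref{lem:steinberg}(2) and induction on $t_w$. This proves the first two assertions.

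Fix $w=u_j$, and let $\pi$ be the projection to the middle component of
\[
\Db(X)=\langle\Ss_{j-1},\ \Ss_j\cap{}^\perp\Ss_{j-1},\ \Ss_{N-j}(\rho)\rangle .
\]
For each $u\ne w$, the functor $\pi$ kills $\Pp_u$ or $\Qq_u$. By the same induction, it kills every $\Ll_\eta$ with $\|\eta-x\|<t_w$. Hence $\pi\Pp_w\simeq\pi\Ll_{\eta_w}\simeq\pi\Qq_w$. Since $\Pp_w\in\Ss_j$ and $\Qq_w\in{}^\perp\Ss_{j-1}$, we get
\[
\RHom(\pi\Pp_w,\pi\Pp_w)\simeq\RHom(\Qq_w,\Pp_w)=:H_w .
\]
We show that $H_w=k$ by induction on $\ell(w)$. Let $J=\{i\mid w\alpha_i<0\}$ be the descent set of $w$, and put $\theta=\theta_w$.

Suppose first that $w=w_J$. Then $\Pp_w=\Ll_\theta$. The functor $D_{s_i}$ fixes $\Ll_{-\theta}$ for $i\in J$ and kills it for $i\notin J$. So $D_u\Ll_{-\theta}=0$ for $u\notin W_J$. None of $u_1,\dots,u_{j-1}$ lies in $W_J$, and \eqref{eq:transpose} gives $\Ll_\theta\in{}^\perp\Ss_{j-1}$. Thus $\pi\Pp_w=\Ll_\theta$, which is exceptional.

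Otherwise, remove the first letter from a reduced word for $w$ ending in $w_J$. This gives $w=sw'$, where $w'$ is shorter and has the same descent set $J$. Then $\Pp_w=D_s\Pp_{w'}$ and $\Qq_{w'}=\widetilde D_s\Qq_w[1]$. By \eqref{eq:adjoint} there is a distinguished triangle
\[
H_{w'}\to H_w\to\RHom(\Qq_w,\Pp_{w'}).
\]
If $I(w')$ were contained in $I(w)$, we would have $w=w's_i$ for some $i$, and the descent sets would differ. So $I(w')$ meets $I(ww_0)$, and the third term vanishes by Lemma \ref{lem:orth}. Hence $H_w=k$.

The last assertion follows from Lemma \ref{lem:overZ}.
\end{proof}

\begin{corollary}\label{cor:length}
The subcategories defined by \eqref{eq:A} form a semiorthogonal decomposition $\Db(X)=\langle\A_{-d},\dots,\A_0\rangle$, whose right dual is $\langle\A_{-d}(\rho),\dots,\A_0(\rho)\rangle$. It is refined by a self-dual full exceptional collection defined over $\Z$. The members of this collection in $\A_{-i}$ are indexed by the $X_w$ of codimension $i$.
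\end{corollary}

\begin{proof}
Use an enumeration by decreasing length. Let $\mathcal T_i$ be generated by the objects $(D_wM)^\vee$ with $\ell(w)\ge d-i$. Then $0=\mathcal T_{-1}\subset\mathcal T_0\subset\dots\subset\mathcal T_d$ is a self-dual subflag of $(\Ss_j^\vee)$. By \eqref{eq:transpose}, $M\in\mathcal T_{i-1}^\perp$ if and only if $D_wM=0$ whenever $\ell(w)>d-i$. This is the first condition in \eqref{eq:A}. By \eqref{eq:perp}, $M\in\mathcal T_i$ if and only if $M(-\rho)\in\mathcal T_{d-i-1}^\perp$. This is the second condition. So $\A_{-i}=\mathcal T_i\cap\mathcal T_{i-1}^\perp$, and we apply \eqref{eq:selfdual} and Theorem \ref{th:bruhat}.
\end{proof}

\section{Small Frobenius powers and the block structure}\label{sec:examples}

\subsection{The bound $p^n\ge h$}

\begin{corollary}\label{cor:sharp}
Let $\bG$ be simple, and assume that $(\bG,p^n)$ is neither $(\mathbf F_4,11)$ nor $(\mathbf E_8,29)$. Then $\Fn\Oo_X$ generates $\Db(X)$ if and only if $p^n\ge h$.
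\end{corollary}

\begin{proof}
One direction is Theorem \ref{th:frob}. Let $q=p^n<h$. It suffices to find a nonzero bundle $M$ on some $\bG/\mathbf P$ with $\mathsf F_n^\ast M$ acyclic, since the pullback of $M^\vee$ is then left orthogonal to $\Fn\Oo_X$.

If $\mathbf P$ is maximal and the Fano index of $\bG/\mathbf P$ exceeds $q$, take $M=\Oo(-1)$. The top cohomology of $\Oo(-q)$ vanishes by Serre duality, and the rest vanishes because $\bG/\mathbf P$ is Frobenius split \cite[Theorems 1.2.9 and 2.2.5]{BK}. Outside types $\bG_2$, $\mathbf F_4$, $\mathbf E_8$ there is a minuscule $\bG/\mathbf P$, whose index is $h$. In these three types there is a $\bG/\mathbf P$ of index $h-1$, equal to $5$, $11$, $29$ respectively.

It remains to treat $\bG_2$ with $q=5$. The five-dimensional quadric is homogeneous under both $\bG_2$ and $\mathbf{Spin}_7$. Let $M$ be its spinor bundle. In the usual coordinates for $\mathbf{Spin}_7$, we have $\rho=\frac12(5,3,1)$, and the weights of $M$ are $\nu=\frac12(-1,\pm1,\pm1)$. So $5\nu+\rho=(0,a,b)$ with $a\in\{4,-1\}$ and $b\in\{3,-2\}$. Suppose that $\sL_\mu$ occurs in $\mathrm H^\bullet(\Ll_{5\nu})$. By strong linkage, the coordinates of $\mu+\rho$ are positive integers not exceeding $4$, and one of them is divisible by $5$. This is impossible, so $\mathsf F_1^\ast M$ is acyclic.
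\end{proof}

\subsection{Groups of rank two}

We check that Corollary \ref{cor:length} recovers the decompositions of \cite[Section 6]{Sam}. Their flags $\langle\A_{-i},\dots,\A_0\rangle$ are self-dual. By \eqref{eq:perp}, it is enough to compare them with $\mathcal T_i$ for $i\le(d-1)/2$.

Schubert divisors are zero loci of sections of the $\Ll_{\omega_i}$. The description of $\mathcal T_i^\perp$ above then gives $\mathcal T_0=\langle\Oo\rangle$ and $\mathcal T_1=\langle\Oo,\Ll_{\omega_1},\Ll_{\omega_2}\rangle$, as in \cite{Sam}. This settles types $\mathbf A_2$ and $\mathbf B_2$. In type $\bG_2$, with the notation of \cite{Sam}, the Schubert varieties of codimension two are zero loci of regular sections of $\Ll_{\omega_\alpha}^{\oplus2}$ and of $\pi_\beta^\ast\mathcal U_2^\ast$. Their Koszul complexes show that $\mathcal T_2$ has the same right orthogonal as $\langle\mathcal T_1,\Ll_{2\omega_\alpha},\pi_\beta^\ast\mathcal U_2^\ast\rangle$. The latter is the admissible subcategory $\langle\A_{-2},\A_{-1},\A_0\rangle$ of \cite{Sam}, so the two coincide.

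\subsection{Groups of rank at least four}

In rank two, away from the bad primes, each $\A_{-i}$ is generated by mutually orthogonal exceptional bundles. This part of \cite{Sam} does not extend to all ranks.

\begin{proposition}\label{prop:blocks}
If $\bG$ is simple of rank at least four, then some $\A_{-i}$ is not generated by mutually orthogonal exceptional sheaves.
\end{proposition}

\begin{proof}
Choose an end node $\alpha_1$ of the Dynkin diagram whose neighbour $\alpha_2$ has the same length. Let $K$ index the other neighbours of $\alpha_2$, and let $J$ index the remaining nodes. We can arrange that $\langle\alpha_2,\alpha_i^\vee\rangle=-1$ for $i\in K$; in type $\mathbf F_4$, take $\alpha_1$ and $\alpha_2$ short. Put $\kappa=\sum_{i\in K}\omega_i$ and
\[
L=\Ll_{-\kappa},\qquad L'=\Ll_{-\omega_1-\omega_2},\qquad M=(D_{s_2}\Ll_{\omega_1+\omega_2})^\vee .
\]
The bundle $M$ has rank two, with weights $-\omega_1-\omega_2$ and $-\kappa-\alpha_1$. Hence
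\[
D_{s_1}M=L[-1],\qquad D_{s_i}M=L'\ \ (i\in K),\qquad D_{s_i}M=M\ \ (i\in J\cup\{2\}).
\]
Also $D_wL=0$ unless $w\in W_{J\cup\{1,2\}}$, and $D_wL'=0$ unless $w\in W_{J\cup K}$. Reading a reduced word from the right, we see that $D_wM=0$ unless $w$ lies in $W_{J\cup\{1,2\}}$ or in $W_{J\cup K}\{1,s_2\}$.

Put $e=\ell(w_{J\cup\{1,2\}})=\ell(w_J)+3$ and $f=\ell(s_2w_{J\cup K})$. Since the rank is at least four, $\ell(w_{J\cup K})\ge\ell(w_J)+2$, so $f\ge e$. Thus $D_wL=0$ for $\ell(w)>e$, and $D_wM=0$ for $\ell(w)>f$. On the other hand, $L^\vee$ lies in the image of $D_{w_{J\cup\{1,2\}}}$, and $M^\vee$ lies in that of $D_{s_2w_{J\cup K}}$. So $L\in\A_{e-d}$ and $M\in\A_{f-d}$. Finally, $L$ is a pullback along $\pi_{s_1}$, so
\[
\RHom(L,M)=\RHom(L,D_{s_1}M)=k[-1].
\]

Suppose that every $\A_{-i}$ is generated by mutually orthogonal exceptional sheaves. These form a full exceptional collection of sheaves in $d+1$ blocks, and any such collection on a smooth projective variety of dimension $d$ is strong \cite[Theorem 4.5]{BrS}. The bundles $L$ and $M$ are direct sums of its members. Hence $\Ext^1(L,M)=0$, a contradiction.
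\end{proof}

\end{document}
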